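\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Lg}{\mathcal L}
\newcommand{\PT}{\mathcal P_T}
\newcommand{\PN}{\mathcal P_{T^\perp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\ii}{\mathrm i}

\title{Convex recovery of piecewise constant images from random Fourier samples: a single logarithm, and recovery without incoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a continuous domain piecewise constant image from random Fourier samples by minimizing the nuclear norm of a structured matrix. The edges of the image lie on the zero set of a bandlimited function. Ongie, Biswas and Jacob showed that $O(\rho c_sR\log^4n)$ uniform samples suffice, where $n$ is the grid size, $R$ is the rank, $c_s$ is the ratio of grid size to filter size, and $\rho$ is an incoherence measure of the edge set. We replace $\log^4n$ by $\log n$, which is optimal. We then remove $\rho$. With a sampling density that depends only on the grid, the filter size and the bandwidth, every image is recovered exactly from $O(c_sR\log^2n)$ samples. With uniform sampling this is false: one fixed image requires a constant fraction of every grid. However, after the data are windowed, $O(c_sR\log n\log(n/\eta))$ uniform samples recover the central Fourier coefficients of every image to accuracy $\eta$. The proof also reduces $\log^4n$ to $\log n$ for Hankel matrix completion of spectrally sparse signals.
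\end{abstract}

\section{Introduction}
Structured low-rank matrix completion recovers continuous domain signals without placing their singularities on a grid. The Fourier coefficients are arranged in a Hankel or Toeplitz matrix of low rank, and the missing ones are filled in by nuclear norm minimization. For $r$ isolated Diracs with incoherence $\mu_1$, Chen and Chi \cite{CC} proved that $O(\mu_1c_sr\log^4n)$ random samples out of $n$ suffice. Ongie, Biswas and Jacob \cite[Thm.~4]{OBJ} extended this to piecewise constant images with bandlimited edge sets \cite{OJ}, under the condition
\begin{equation}\label{eq:old}
|\Omega|>C\rho\,c_sR\log^4n .
\end{equation}

We know of no later improvement of either bound, and recent work still quotes the fourth power for Hankel completion \cite{Wu}. For wrap-around Hankel matrices the exponent is two \cite{Ye}. A single logarithm was recently obtained for unstructured matrix completion \cite{Hariri,Yan}. Those theorems sample matrix entries independently, so they do not cover our setting, where one sample reveals a whole antidiagonal. Incoherence is known to be unnecessary for Hankel recovery from Gaussian projections \cite{Cai}, but these are not Fourier samples.

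This paper addresses both the logarithms and the factor $\rho$ in \eqref{eq:old}. We first reduce $\log^4n$ to $\log n$ under the same hypotheses, and show that this is optimal. The factor $\rho$ is the more serious loss. For an object inside the field of view, we show that $\rho c_sR$ is at least a constant times $n$, so that \eqref{eq:old} is vacuous on large grids. One would therefore like $O(c_sR\log n)$ uniform samples to suffice for every image. We disprove this, and prove two substitutes that need no incoherence. One gives exact recovery when the border of the frequency grid is sampled more densely. The other gives any prescribed accuracy from uniform samples.

The proof builds a dual certificate by the golfing scheme of Gross \cite{Gross}. Discarding bad batches is due to Gross, and the use of short late batches is due to Cand\`es and Plan \cite{CP}. We add two ingredients. Each antidiagonal is corrected only on its middle part, which decouples the dyadic distances from the border. The residual is then controlled by $O(\log^2n)$ Hilbert seminorms, in place of its individual rows and entries. Sampling by leverage scores was introduced for matrix completion in \cite{CBSW}. Our image-independent leverage estimate is a two-dimensional relative of the bounds for Fourier-sparse functions in \cite{ChenPrice,Eldar,EMM}.

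\subsection{Notation}
We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\ip{A,B}=\operatorname{tr}A^*B$. Rectangles are subsets of $\mathbb Z^2$, and their sides are counted in lattice points. The index $t\in\{1,2\}$ is a coordinate direction, and inequalities between pairs hold in each coordinate. Absolute positive constants are denoted by $C$ and $c$. Throughout, $0<\epsilon\le1/2$.

\section{Background}
\subsection{Images with bandlimited edges}
Let $\mu_0\neq0$ be a trigonometric polynomial with coefficients in a rectangle $\Lambda_0$ of sides $d_1+1$ and $d_2+1$. We call $(d_1,d_2)\ne(0,0)$ its \emph{degree}. An \emph{image} is an integrable function $f$ on the torus $[0,1)^2$ whose gradient is a finite measure carried by $\{\mu_0=0\}$. This includes the piecewise constant images of \cite{OBJ}, and the edge set may have singular points.

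A \emph{filter} of degree $(d_1,d_2)$ is a nonzero array $\varphi$ on such a rectangle $\Lambda_0$. It \emph{annihilates} an array $g$ on a rectangle $\Gamma$ if
\begin{equation}\label{eq:ann}
\sum_{l\in\Lambda_0}\varphi[l]\,(k-l)_t\,g[k-l]=0\qquad\text{for }t=1,2\text{ whenever }k-\Lambda_0\subset\Gamma .
\end{equation}
Since $\mu_0\nabla f=0$, the filter $\hat\mu_0$ annihilates $\hat f$ \cite{OJ}.

\subsection{The structured matrix and the convex program}
Let $\Lambda_1$ and $\Lambda_2$ be rectangles with sides $b_t$ and $a_t$, where $d_t<b_t\le a_t$. The reconstruction grid $\Gamma=\Lambda_1+\Lambda_2$ has sides $n_t=a_t+b_t-1$ and $n=n_1n_2$ points. Define the $2|\Lambda_2|\times|\Lambda_1|$ matrix
\[
\T(g)_{(t,i),j}=(i+j)_t\,g[i+j],\qquad i\in\Lambda_2,\ j\in\Lambda_1 .
\]
This is the Toeplitz lifting of \cite{OBJ} with its columns reversed. Given samples on $\Omega\subset\Gamma$, we solve
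\begin{equation}\label{eq:prog}
\min_g\|\T(g)\|_*\quad\text{subject to}\quad g[k]=\hat f[k],\ k\in\Omega .
\end{equation}
The matrix does not involve $g[0]$. We say that \eqref{eq:prog} \emph{recovers} $\hat f$ if every minimizer equals $\hat f$ on $\Gamma\setminus\{0\}$. As in \cite{OBJ}, set $R=b_1b_2-(b_1-d_1)(b_2-d_2)$ and $c_s=n/|\Lambda_1|$. Since $d_t<b_t$,
\begin{equation}\label{eq:csR}
\frac n2\Big(\frac{d_1}{b_1}+\frac{d_2}{b_2}\Big)\le c_sR\le n\Big(\frac{d_1}{b_1}+\frac{d_2}{b_2}\Big).
\end{equation}
The incoherence measure of \cite{OBJ} is
\[
\rho=\inf_P\sigma_{\min}(\mathsf E_P)^{-2}\ge1,\qquad \mathsf E_P=|\Lambda_1|^{-1/2}\big(e^{2\pi\ii j\cdot x}\big)_{j\in\Lambda_1,\,x\in P},
\]
where $P$ ranges over the sets of $R$ points of $\{\mu_0=0\}$.

\section{Recovery from non-uniform Fourier samples}
\subsection{Role of incoherence}
We measure incoherence locally, at a scale set by the distance to the border. Let $x$ be a point of $\Lambda_1$, $\Lambda_2$ or $\Gamma$, and let $[p_t,p_t']$ be the $t$-th side of that rectangle. The \emph{depth} of $x$ is $w(x)=(w_1(x),w_2(x))$, where
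\[
w_t(x)=\min\{x_t-p_t+1,\ p'_t-x_t+1,\ b_t\}.
\]
The letters $i,j,k$ refer to $\Lambda_2,\Lambda_1,\Gamma$ respectively. The number of ways to write $k=i+j$ is $\omega_k=w_1(k)w_2(k)$.

Let $X\ne0$ be a $2|\Lambda_2|\times|\Lambda_1|$ matrix of rank $r$, with compact singular value decomposition $U\Sigma V^*$. The \emph{leverage} of a set $Q$ of indices is
\[
\lev_U(Q)=\sum_{i\in Q\cap\Lambda_2}\sum_{t}\|U^*e_{(t,i)}\|^2,\qquad \lev_V(Q)=\sum_{j\in Q\cap\Lambda_1}\|V^*e_j\|^2 .
\]
Let $\lambda(v)$ be the largest value of $\lev_U(Q)$ or $\lev_V(Q)$ over all $v_1\times v_2$ rectangles $Q$. The \emph{local coherence} at $k\in\Gamma$ is
\[
\nu_k=\lambda(w(k))/\omega_k .
\]

\begin{prop}\label{prop:coh}
Let $X=\T(g)\neq0$. If a filter of degree $(d_1,d_2)$, of any size, annihilates $g$, then
\begin{equation}\label{eq:nubar}
\nu_k\le2\bar\nu_k,\qquad\text{where}\quad\bar\nu_k=\min\Big\{1,\ \frac{d_1}{w_1(k)}+\frac{d_2}{w_2(k)}\Big\}.
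\end{equation}
If $g=\hat f$ for an image with incoherence $\rho$, then also $\nu_k\le2\rho c_sR/n$.
\end{prop}
The proof is in Appendix A.

\subsection{Main results}
The first theorem improves \eqref{eq:old} directly. The choice $\epsilon=n^{-2}$ gives the confidence level of \cite{OBJ}.

\begin{thm}\label{thm:unif}
Let $f$ be an image with incoherence $\rho$, and let $\Omega$ be a uniformly random subset of $\Gamma$ of size
\[
m\ge C\rho\,c_sR\log(n/\epsilon).
\]
Then \eqref{eq:prog} recovers $\hat f$ with probability at least $1-\epsilon$.
\end{thm}

The second theorem makes no assumption on the geometry of the edges. Put
\[
\beta=1+\max_{t:\,d_t>0}\frac{b_t}{n_t}\log\frac{b_t}{d_t}\le1+\log n .
\]

\begin{thm}\label{thm:free}
Let $f$ be any image of degree $(d_1,d_2)$. Let $\Omega$ consist of
\[
m\ge C\beta\,c_sR\log(n/\epsilon)
\]
independent draws from $\Gamma$, with probabilities proportional to $\bar\nu_k$. Then \eqref{eq:prog} recovers $\hat f$ with probability at least $1-\epsilon$. The same holds with $\hat f$ replaced by any array annihilated by a filter of degree $(d_1,d_2)$.
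\end{thm}

For a fixed image and a square grid, with $b_t$ proportional to $n_t$, this is $O(\sqrt n\log^2n)$ samples. If $b_t\log b_t\le n_t$, then $\beta\le2$ and the bound is $O(c_sR\log n)$.

Both theorems follow from one statement about matrices. Fix unit vectors $\theta_k\in\mathbb C^2$ and set
\[
E_k=\sum_{i+j=k}(\theta_k\otimes e_i)e_j^*,\qquad k\in\Gamma .
\]
For images we take $\theta_k=k/|k|$, with $\theta_0$ arbitrary, so that $\T(g)=\sum_k|k|g[k]E_k$.

\begin{thm}\label{thm:gen}
Let $X\neq0$ have rank $r$ and local coherences $\nu_k$. Let $\Gamma_0\subset\Gamma$, let $q$ be a probability distribution on $\Gamma$, and let $\kappa\ge1$ satisfy $\kappa q_k\ge\nu_k$ for all $k\notin\Gamma_0$. Suppose $\Omega$ contains $\Gamma_0$ and $m\ge C\kappa\log(n/\epsilon)$ independent draws from $q$. Then, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:sharp}
\|X+H\|_*\ge\|X\|_*+c\sqrt{r/|\Lambda_1|}\,\|H\|_F\qquad\text{for all }H\in\operatorname{span}\{E_k:k\notin\Omega\}.
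\end{equation}
\end{thm}
The proof is in Appendix B.

\begin{proof}[Proof of Theorems \ref{thm:unif} and \ref{thm:free}]
Recovery is trivial if $\T(\hat f)=0$, and otherwise it follows from \eqref{eq:sharp}. We use Proposition \ref{prop:coh} and take $\Gamma_0=\emptyset$.

For Theorem \ref{thm:unif}, let $q$ be uniform and $\kappa=2\rho c_sR$. The set of values of $m$ uniform draws can be enlarged at random to a uniform subset of size $m$, which gives the stated sampling model.

For Theorem \ref{thm:free}, let $\kappa=2\sum_k\bar\nu_k$. Each depth below $b_t$ is taken by two values of $k_t$. So for $d_t>0$,
\[
\sum_{k\in\Gamma}\min\Big\{1,\frac{d_t}{w_t(k)}\Big\}\le\frac n{n_t}\Big(\frac{n_td_t}{b_t}+2d_t\Big(1+\log\frac{b_t}{d_t}\Big)\Big)\le3\beta\,\frac{nd_t}{b_t}.
\]
By \eqref{eq:csR}, $\kappa\le12\beta c_sR$.
\end{proof}

\subsection{Perturbed data, and uniform sampling without incoherence}
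Let $P_\Omega$ set the entries of an array outside $\Omega$ to zero.

\begin{cor}\label{cor:noise}
Suppose \eqref{eq:sharp} holds for $X=\T(g_0)$. For an array $g$, put $\Delta=\|\T(P_\Omega(g-g_0))\|_*$. If $\|\T(g)\|_*\le\|X\|_*+\Delta$, then
\[
\|\T(g-g_0)\|_F\le C\sqrt{|\Lambda_1|/r}\,\Delta .
\]
\end{cor}
\begin{proof}
The matrix $H=\T(P_{\Gamma\setminus\Omega}(g-g_0))$ satisfies $\|X+H\|_*\le\|X\|_*+2\Delta$. Apply \eqref{eq:sharp} and use $\|\T(g-g_0)\|_F\le\|H\|_F+\Delta$.
\end{proof}

The hypothesis holds for any minimizer of \eqref{eq:prog} with perturbed data, because $g_0+P_\Omega(g-g_0)$ is feasible. It also holds for the noise-constrained program of \cite{OBJ} whenever $g_0$ is feasible.

We use this stability to avoid sampling the border. Following a standard device of sparse Fourier analysis \cite{CKPS}, we multiply the data by a window that is very small there. Let $\Gamma=[-N_1,N_1]\times[-N_2,N_2]$ with $N_t\ge1$, let $0<\eta\le1$, and set
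\[
\chi[k]=\prod_t\big(1-k_t^2/N_t^2\big)^p,\qquad p=\lceil C_1\log(n/\eta)\rceil,\qquad\Gamma_0=\big\{k:|k_t|>\tfrac34N_t\text{ for some }t\big\}.
\]
Here $C_1$ is a large absolute constant.

\begin{thm}\label{thm:window}
Let $f$ be any image of degree $(d_1,d_2)$, and let $\Omega$ be a uniformly random subset of $\Gamma$ of size
\[
m\ge Cc_sR\log(n/\eta)\log(n/\epsilon).
\]
Let $g$ minimize $\|\T(g)\|_*$ subject to $g=\chi\hat f$ on $\Omega\setminus\Gamma_0$ and $g=0$ on $\Gamma_0$. Then, with probability at least $1-\epsilon$,
\[
\big|g[k]/\chi[k]-\hat f[k]\big|\le\eta\|f\|_{L^1}\qquad\text{for all }k\ne0\text{ with }|k_1|\le N_1/2,\ |k_2|\le N_2/2 .
\]
\end{thm}
\begin{proof}
Put $g_0=\chi\hat f$. The case $\T(g_0)=0$ is trivial. If a distribution $u$ satisfies $\mu_0^lu=0$, the product rule gives $\mu_0^{l+1}\partial_tu=0$. Since $\chi$ is a polynomial of total degree $4p$, the coefficients of $\mu_0^{4p+1}$ annihilate $g_0$.

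Outside $\Gamma_0$ we have $w_t(k)\ge b_t/4$, because $b_t\le N_t+1$. There \eqref{eq:nubar} and \eqref{eq:csR} give $\nu_k\le16(4p+1)c_sR/n$ for $\T(g_0)$. So Theorem \ref{thm:gen} applies to $\Omega\cup\Gamma_0$, with uniform $q$ and $\kappa=16(4p+1)c_sR$.

The data differ from $g_0$ only on $\Gamma_0$, where $\chi\le(7/16)^p$. Hence $\Delta\le n^3(7/16)^p\|f\|_{L^1}$. On the central rectangle $\chi\ge(9/16)^p$. By Corollary \ref{cor:noise}, the error there is at most $Cn^{7/2}(7/9)^p\|f\|_{L^1}\le\eta\|f\|_{L^1}$.
\end{proof}

\section{Row and column spaces and incoherence}
Proposition \ref{prop:coh} uses no basis for the column space, only the recurrence that the rows and columns satisfy. For a filter $\varphi$ and a rectangle $Q$, define
\[
\V(Q)=\Big\{u\in\mathbb C^Q:\ \sum_{l}\varphi[l]u[k-l]=0\text{ whenever }k-\Lambda_0\subset Q\Big\}.
\]
Let $\ell^*$ be the largest diagonal entry of the orthogonal projection onto $\V(\Lambda_1)$.

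\begin{lem}\label{lem:V}
If $Q$ has sides $v_1,v_2$, then $\dim\V(Q)\le d_1v_2+d_2v_1$. If $\varphi=\hat\mu_0$, then $\ell^*\le\rho R/|\Lambda_1|$.
\end{lem}

The next result explains why the removal of $\rho$ matters.

\begin{prop}\label{prop:vac}
Suppose that $\Lambda_0$ is the smallest rectangle containing the support of $\hat\mu_0$, that $d_2\ge1$, and that some vertical line misses $\{\mu_0=0\}$. Then there is a constant $c(\mu_0)>0$ such that $\rho c_sR\ge c(\mu_0)\,n$ for all $\Lambda_1$ and $\Lambda_2$.
\end{prop}

This covers every nonempty edge set contained in the open square $(0,1)^2$. For such an image, \eqref{eq:old} and Theorem \ref{thm:unif} say nothing on large grids, while Theorems \ref{thm:free} and \ref{thm:window} still apply. Both statements are proved in Appendix A.

\section{Lower bounds}
In this section $\Lambda_1=[-K,K]^2$ and $\Lambda_2=[-K',K']^2$ with $K'>K$. We put $b=2K+1$ and $N=K+K'$, so that $\Gamma=[-N,N]^2$.

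\begin{thm}\label{thm:low}
\begin{enumerate}
\item[(a)] Let $b\ge N/2$, and let $d$ be even with $2\le d<b$. The images $\pm\operatorname{sign}\sin(\pi dx)$ have degree $(d,0)$ and $\rho\le2$. Any method that recovers each of them with probability at least $1-\epsilon$ from a uniform subset of size $m$ needs
\[
m\ge\min\big\{n/2,\ \tfrac1{18}c_sR\log\tfrac1{2\epsilon}\big\}.
\]
\item[(b)] There is one piecewise constant image $f$ of degree $(4,4)$ such that, for all $K'>K\ge2$, $\hat f$ is not a minimizer of \eqref{eq:prog} whenever $(N,-N)\notin\Omega$. So a uniform subset of size $m$ recovers it with probability at most $m/n$.
\item[(c)] Let $d\ge2$ be even and $b\ge Cd$. Let $\Omega$ consist of $m$ independent draws from any distribution on $\Gamma$. Suppose that each array annihilated by a filter of degree $(d,d)$ is recovered by \eqref{eq:prog} with probability at least $1-\epsilon$. Then
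\[
m\ge c\,dN\log(b/d)\log(1/\epsilon).
\]
\end{enumerate}
\end{thm}

Take $b\ge N/2$, which includes the large filters recommended in \cite{OBJ}, and $\epsilon=n^{-2}$. Part (a) shows that Theorem \ref{thm:unif} is optimal up to a constant when $\rho$ is bounded. Part (b) shows that $\rho$ cannot be deleted from that theorem, even at the price of any power of $\log n$, since $c_sR=O(\sqrt n)$ in the example. Finally, $\beta c_sR$ has order $dN\log(b/d)$ in the setting of (c). So Theorem \ref{thm:free} is optimal for annihilated arrays, among all distributions of the draws. The proofs are in Appendix C.

\section{Discussion}
Table \ref{tab} compares the guarantees at failure probability $n^{-2}$. Each holds for an image fixed before the samples are drawn.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
&Sampling&Number of samples&Recovery\\\hline
\cite[Thm.~4]{OBJ}&uniform&$\rho c_sR\log^4n$&exact\\
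Theorem \ref{thm:unif}&uniform&$\rho c_sR\log n$&exact\\
Theorem \ref{thm:free}&proportional to $\bar\nu_k$&$\beta c_sR\log n$&exact\\
Theorem \ref{thm:window}&uniform&$c_sR\log n\log(n/\eta)$&central coefficients, accuracy $\eta$
\end{tabular}
\vspace{1ex}
\caption{Sample complexities, up to absolute constants}\label{tab}
\end{table}

The choice $\theta_k=(1,0)$ in Theorem \ref{thm:gen} gives the unweighted Hankel lifting of \cite{CC}. The incoherence condition there bounds the leverage of every row and column by $\mu_1r/|\Lambda_1|$. Hence $C\mu_1c_sr\log n$ uniform samples suffice, provided one of the two pencil rectangles contains a translate of the other. This proviso always holds in one dimension.

For a one-dimensional sum of $r$ possibly damped exponentials, we have $\lambda\le r$, and so $\nu_k\le\min\{1,r/w_1(k)\}$. With a square Hankel matrix, $Cr\log(en/r)\log n$ draws from the corresponding density give exact recovery, with no separation of the frequencies.

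\section{Conclusion}
Under the hypotheses of \cite{OBJ}, one logarithm suffices and is needed. The incoherence measure cannot be removed for exact recovery by \eqref{eq:prog} from uniform samples. It can be removed by sampling the border more densely, or by windowing the data and accepting an arbitrarily small error.

The arrays in Theorem \ref{thm:low}(c) are not Fourier coefficients of images of the same degree. We therefore do not know whether the factor $\beta$ is needed for images. We also do not claim that the factor $\log(n/\eta)$ in Theorem \ref{thm:window} is optimal.

\section{Appendix A: Incoherence bounds}
\begin{proof}[Proof of Lemma \ref{lem:V}]
Translates of a nonzero finitely supported array are linearly independent. Therefore
\[
\dim\V(Q)=v_1v_2-(v_1-d_1)_+(v_2-d_2)_+\le d_1v_2+d_2v_1 .
\]
In particular $\dim\V(\Lambda_1)=R$. For $P\subset\{\mu_0=0\}$, the columns of $\overline{\mathsf E_P}$ lie in $\V(\Lambda_1)$. If $\sigma_{\min}(\mathsf E_P)>0$, they form a basis. The projection is then the complex conjugate of $\mathsf E_P(\mathsf E_P^*\mathsf E_P)^{-1}\mathsf E_P^*$. Each row of $\mathsf E_P$ has squared norm $R/|\Lambda_1|$, which gives the bound on $\ell^*$.
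\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coh}]
By \eqref{eq:ann}, every row of $X$ lies in $\V(\Lambda_1)$, and both halves of every column lie in $\V(\Lambda_2)$. The leverage of a set is the squared Frobenius norm of the corresponding rows of $U$ or $V$. These submatrices have operator norm at most one, so the leverage is at most their rank. For a rectangle $Q$, this gives $\lev_V(Q)\le\dim\V(Q\cap\Lambda_1)$ and $\lev_U(Q)\le2\dim\V(Q\cap\Lambda_2)$. Lemma \ref{lem:V} and the trivial bound $\nu_k\le2$ now give \eqref{eq:nubar}.

A diagonal entry of a projection is the maximum of $|u[x]|^2$ over unit vectors $u$ in its range. Thus $\lev_V(\{j\})\le\ell^*$. Each $i\in\Lambda_2$ lies in a translate $Q\subset\Lambda_2$ of $\Lambda_1$. Each half of a vector in the column space restricts to an element of $\V(Q)$, so $\lev_U(\{i\})\le2\ell^*$. Hence $\nu_k\le2\ell^*\le2\rho c_sR/n$.
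\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vac}]
Up to a monomial factor, $\mu_0$ is the restriction to the torus of a polynomial $F(z_1,z_2)$ of bidegree $(d_1,d_2)$. After reflection and conjugation, $\V(\Lambda_1)^\perp$ consists of the coefficient arrays of the multiples $FG$ that fit in $\Lambda_1$.

Let $\mathrm M(F)=\exp\int\log|F|$ be the Mahler measure, with the integral over the torus. Jensen's inequality and Jensen's formula give
\[
\|FG\|_{L^2}\ge\mathrm M(F)\mathrm M(G)\ge\mathrm M(F)|G(0,0)| .
\]
So the projection onto $\V(\Lambda_1)^\perp$ has a diagonal entry, at a corner, of at most $|F(0,0)|^2/\mathrm M(F)^2$. Thus $\ell^*\ge1-|F(0,0)|^2/\mathrm M(F)^2$.

For almost every $z_1$ in some arc of the unit circle, $F(z_1,\cdot)$ has $d_2$ nonzero roots, none on the circle. We may reverse the coefficients in $z_2$, which only changes the corner under consideration. So we may assume that there is a root inside the disc for a set of $z_1$ of positive measure. Jensen's formula then gives $\mathrm M(F)>\mathrm M(F(\cdot,0))\ge|F(0,0)|$. Hence $\ell^*\ge c(\mu_0)>0$, and $\rho c_sR\ge n\ell^*$ by Lemma \ref{lem:V}.
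\end{proof}

\section{Appendix B: Proof of Theorem \ref{thm:gen}}
We use two forms of Bernstein's inequality. Let $Z_u$ be independent and centered, with $\|Z_u\|\le B$. Then
\begin{equation}\label{eq:bern}
\mathbb P\Big(\Big\|\sum_uZ_u\Big\|>x\Big)\le D\exp\Big(-\frac{x^2/2}{\mathsf v+Bx/3}\Big).
\end{equation}
For $D_1\times D_2$ matrices, this holds with $D=D_1+D_2$ and $\mathsf v\ge\max\{\|\sum\mathbb EZ_uZ_u^*\|,\|\sum\mathbb EZ_u^*Z_u\|\}$ \cite[Thm.~1.6]{Tropp}. For a Hilbert norm or seminorm, it holds with $D=2$ and $\mathsf v\ge\sum\mathbb E\|Z_u\|^2$ \cite[Thm.~3.4]{Pinelis}.

\subsection{Setup in the lifted domain}
Write $I=\Lambda_2$, $J=\Lambda_1$, $\Lg=\log(n/\epsilon)$ and $\lambda_k=\lambda(w(k))=\nu_k\omega_k$. Let $\Pi_S$ be the coordinate projection onto the rows (in both blocks) or the columns indexed by $S$. The tangent space is $T=\{UF+GV^*\}$, with projection
\[
\PT Y=UU^*Y(\mathrm{Id}-VV^*)+YVV^* .
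\]
The function $\lambda$ is nondecreasing and at most $r$, and $\lambda(pv)\le p^2\lambda(v)$ for positive integers $p$. Covering $J$ by at most $4|J|/\omega_k$ rectangles with sides $w(k)$ shows that
\begin{equation}\label{eq:numin}
\nu_k\ge r/(4|J|).
\end{equation}

The set $J_k=\{j\in J:k-j\in I\}$ is a rectangle with sides $w(k)$, and so is $k-J_k\subset I$. Hence
\begin{equation}\label{eq:Ek}
\|U^*E_k\|_F^2\le\lambda_k,\qquad\|E_kV\|_F^2\le\lambda_k .
\end{equation}
If $i+j=k$, then $w(i),w(j)\le w(k)$. Indeed, the distance of $k$ from a side of $\Gamma$ is the sum of the distances of $i$ and $j$ from the corresponding sides of $I$ and $J$.

Form $J_k^\circ$ from $J_k$ by deleting $\lfloor w_t(k)/4\rfloor$ layers at both ends in each direction $t$. Then $|J_k^\circ|\ge\omega_k/4$, and
\begin{equation}\label{eq:core}
w(k)/4<w(j)\le w(k),\qquad w(k)/4<w(k-j)\le w(k)\qquad(j\in J_k^\circ).
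\end{equation}
We correct the $k$-th antidiagonal with the matrix
\[
B_k=\frac1{|J_k^\circ|}\sum_{j\in J_k^\circ}(\theta_k\otimes e_{k-j})e_j^* .
\]
It satisfies $\ip{E_{k'},B_k}=\delta_{kk'}$ and
\begin{equation}\label{eq:Bk}
B_k^*B_k\preceq\frac{16}{\omega_k^2}\Pi_{J_k^\circ},\qquad B_kB_k^*\preceq\frac{16}{\omega_k^2}\Pi_{k-J_k^\circ},\qquad\|U^*B_k\|_F^2,\ \|B_kV\|_F^2\le\frac{16\lambda_k}{\omega_k^2}.
\end{equation}

\subsection{Conditions for exact recovery}
The theorem follows from two lemmas, both under its hypotheses.

\begin{lem}\label{lem:inj}
With probability at least $1-2\epsilon/3$, every $H\in\operatorname{span}\{E_k:k\notin\Omega\}$ satisfies $\|\PT H\|_F\le\sqrt{6|J|/r}\,\|\PN H\|_F$.
\end{lem}

\begin{lem}\label{lem:cert}
With probability at least $1-\epsilon/3$, there is a matrix $W$ such that
\[
\ip{E_k,W}=0\ \ (k\notin\Omega),\qquad\|\PN W\|\le\tfrac12,\qquad\|UV^*-\PT W\|_F\le\frac1{4\sqrt{6n}} .
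\]
\end{lem}

Assume both conclusions, and take $H$ as in Lemma \ref{lem:inj}. Then $\ip{W,H}=0$, and the subgradient inequality gives
\begin{align*}
\|X+H\|_*-\|X\|_*&\ge\operatorname{Re}\ip{UV^*-W,H}+\|\PN H\|_*\\
&\ge\tfrac12\|\PN H\|_*-\frac{\|\PT H\|_F}{4\sqrt{6n}}\ \ge\ \tfrac14\|\PN H\|_F .
\end{align*}
One more use of Lemma \ref{lem:inj} gives \eqref{eq:sharp}.

\begin{proof}[Proof of Lemma \ref{lem:inj}]
Let $\mathcal A_k$ be the orthogonal projection onto $E_k$, and let $m_k$ count the draws equal to $k$. The operator
\[
\mathcal Q=\mathcal I+\sum_{k\notin\Gamma_0}\Big(\frac{m_k}{mq_k}-1\Big)\mathcal A_k
\]
is positive semidefinite, and $\mathcal QH=0$.

By \eqref{eq:Ek}, $\|\PT\mathcal A_k\PT\|\le2\nu_k$. For one draw $k$, the operator $\Xi=1_{k\notin\Gamma_0}\PT\mathcal A_k\PT/q_k$ therefore satisfies $0\preceq\Xi\preceq2\kappa\mathcal I$ and $\mathbb E\Xi\preceq\PT$. Apply \eqref{eq:bern} with $B=\mathsf v=2\kappa/m$. It gives $\|\PT\mathcal Q\PT-\PT\|\le1/2$, except with probability $4n^2e^{-cm/\kappa}\le\epsilon/3$.

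The scalar Bernstein inequality gives $m_k\le2mq_k+8\Lg$ for all $k$, except with probability $\epsilon/3$. By \eqref{eq:numin}, $mq_k\ge8\Lg r/|J|$ for $k\notin\Gamma_0$ when $C$ is large. So $\|\mathcal Q\|\le3|J|/r$. On these two events,
\[
\tfrac12\|\PT H\|_F^2\le\|\mathcal Q^{1/2}\PT H\|_F^2=\|\mathcal Q^{1/2}\PN H\|_F^2\le\frac{3|J|}r\|\PN H\|_F^2 .\qedhere
\]
\end{proof}

\subsection{Seminorms at dyadic depths}
Let $\bar s_t$ be the least power of two that is at least $b_t$. Let $\Sc$ be the set of pairs $s\le\bar s$ of powers of two, so that $|\Sc|\le(2+\log_2n)^2$. For $k\in\Gamma$, define $s(k)\in\Sc$ by $s(k)/2<w(k)\le s(k)$. Put $s_t^+=\min\{4s_t,\bar s_t\}$ and
\[
I^s=\{i:w(i)\le s\},\qquad J^s=\{j:w(j)\le s\},\qquad D_s=\{j:s/8<w(j)\le s\}.
\]
We record three facts.
\begin{itemize}
\item Four rectangles with sides $s$ cover $J^s$, so $\lev_V(J^s)\le4\lambda(s)$.
\item By \eqref{eq:core}, $J_k^\circ\subset D_{s(k)}$.
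\item Each $j$ lies in at most nine of the sets $D_s$.
\end{itemize}
The last two facts also hold for rows, with $k-J_k^\circ$ in place of $J_k^\circ$.

A \emph{state} is a pair $z=(F,G)$, representing the matrix $M(z)=UF+GV^*\in T$. To a matrix $Y$ we attach the state $z(Y)=(U^*Y(\mathrm{Id}-VV^*),\,YV)$, so that $M(z(Y))=\PT Y$. Define Hilbert seminorms on states by
\[
h_s(z)^2=\frac{\|F\Pi_{J^s}\|_F^2+\|\Pi_{I^s}G\|_F^2}{\lambda(s)},\qquad s\in\Sc,
\]
and put $h_\infty=\max_sh_s$. The initial state $z_0=(V^*,0)$ has $M(z_0)=UV^*$ and $h_\infty(z_0)\le2$. Taking $s=\bar s$ shows that
\begin{equation}\label{eq:frob}
\|M(z)\|_F\le\sqrt{2n}\,h_\infty(z).
\end{equation}

For a nonnegative sequence $x=(x_k)_{k\in\Gamma}$, write $\nn{x_k}=\max\{\sum_kx_k,\ \max_kx_k/\nu_k\}$. This is monotone and subadditive, and it controls both parameters in \eqref{eq:bern}. For a given state $z$, put $\sigma_k=\ip{E_k,M(z)}$ for $k\notin\Gamma_0$, and $\sigma_k=0$ for $k\in\Gamma_0$. Put also $\alpha_k=|\sigma_k|^2/(\lambda_k\omega_k)$.

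\begin{lem}\label{lem:sigma}
For every state $z$ and every $s\in\Sc$,
\[
\nn{1_{w(k)\le s}\,|\sigma_k|^2/\omega_k}\le2\lambda(s)h_s(z)^2,\qquad\nn{1_{s(k)=s}\,\alpha_k}\le8h_s(z)^2 .
\]
\end{lem}
\begin{proof}
If $w(k)\le s$, then $E_k=\Pi_{I^s}E_k\Pi_{J^s}$. The matrices $E_k/\sqrt{\omega_k}$ are orthonormal, so
\[
\sum_{w(k)\le s}|\sigma_k|^2/\omega_k\le\|\Pi_{I^s}M(z)\Pi_{J^s}\|_F^2\le2\lambda(s)h_s(z)^2 .
\]
For the same $k$, we have $\ip{E_k,M(z)}=\ip{U^*E_k,F\Pi_{J^s}}+\ip{E_kV,\Pi_{I^s}G}$. By \eqref{eq:Ek} and Cauchy--Schwarz, $|\sigma_k|^2\le2\lambda_k\lambda(s)h_s(z)^2$. This proves the first bound. The second follows because $\lambda(s)\le4\lambda_k$ when $s(k)=s$.
\end{proof}

\begin{lem}\label{lem:Psi}
There is a nonnegative matrix $\Psi$ indexed by $\Sc$, with row sums at most an absolute constant $C_0$, such that for every state $z$ and every $s\in\Sc$,
\[
\nn{|\sigma_k|^2h_s(z(B_k))^2/\nu_k}\le\sum_{s'}\Psi_{ss'}h_{s'}(z)^2 .
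\]
\end{lem}
\begin{proof}
By definition,
\[
\lambda(s)h_s(z(B_k))^2\le2\|U^*B_k\Pi_{J^s}\|_F^2+\|\Pi_{I^s}B_kV\|_F^2+2\|B_kVV^*\Pi_{J^s}\|_F^2 .
\]
By \eqref{eq:core}, the first two terms vanish unless $w(k)\le s^+$. Set $\xi_{ss'}=\|\Pi_{D_{s'}}VV^*\Pi_{J^s}\|_F^2/\lambda(s)$. The three facts above give $\sum_{s'}\xi_{ss'}\le9\lev_V(J^s)/\lambda(s)\le36$. By \eqref{eq:Bk},
\[
\frac{|\sigma_k|^2h_s(z(B_k))^2}{\nu_k}\le\frac{48}{\lambda(s)}\,1_{w(k)\le s^+}\frac{|\sigma_k|^2}{\omega_k}+32\,\xi_{s,s(k)}\,\alpha_k .
\]
Apply Lemma \ref{lem:sigma} and use $\lambda(s^+)\le16\lambda(s)$. The claim follows with $\Psi_{ss'}=1536\cdot1_{s'=s^+}+256\,\xi_{ss'}$.
\end{proof}

A union bound over $\Sc$ is too costly for the shortest batches, so we also need one seminorm that contracts by itself. For a nonnegative row vector $\varpi$ on $\Sc$, write $h_\varpi^2=\sum_s\varpi_sh_s^2$. Define
\[
\pi=\sum_{p\ge0}\mathbf 1^{\mathsf T}\big(\Psi/(2C_0)\big)^p .
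\]
Then $\pi_s\ge1$, $\sum_s\pi_s\le2|\Sc|$ and $\pi\Psi\le2C_0\pi$. In particular,
\begin{equation}\label{eq:pi}
h_\infty\le h_\pi\le\sqrt{2|\Sc|}\,h_\infty .
\end{equation}

\subsection{One batch of samples}
Fix a state $z$ and a number $L\ge1$. Take $m'=\lceil\kappa L\rceil$ independent draws $k_1,\dots,k_{m'}$ from $q$, and set
\begin{equation}\label{eq:Y}
Y=\frac1{m'}\sum_{u=1}^{m'}\frac{\sigma_{k_u}}{q_{k_u}}B_{k_u}-\sum_{k}\sigma_kB_k,\qquad z'=-z(Y).
\end{equation}
Then $\ip{E_k,M(z)+Y}=0$ for every $k\notin\Gamma_0$ that was not drawn.

\begin{lem}\label{lem:batch}
For an absolute constant $c_0>0$ and all $x>0$,
\begin{align*}
\mathbb P\big(h_\infty(z')>\tfrac18h_\infty(z)\big)&\le2|\Sc|e^{-c_0L},\\
\mathbb P\big(h_\pi(z')>\tfrac18h_\pi(z)\big)&\le2e^{-c_0L},\\
\mathbb P\big(\|Y\|>x\,h_\infty(z)\big)&\le3n\,e^{-c_0L\min\{x,x^2\}} .
\end{align*}
\end{lem}
\begin{proof}
Given $\varpi\ge0$, put $\tau^2=\sum_{s'}(\varpi\Psi)_{s'}h_{s'}(z)^2$. For one draw $k$, let $\zeta=\sigma_kz(B_k)/q_k$. Lemma \ref{lem:Psi}, subadditivity and $\kappa q_k\ge\nu_k$ give
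\[
\mathbb E\,h_\varpi(\zeta)^2\le\kappa\tau^2,\qquad h_\varpi(\zeta)\le\kappa\tau .
\]
The state $-z'$ is the average of $m'$ independent copies of $\zeta-\mathbb E\zeta$. Apply \eqref{eq:bern} with $\mathsf v=\tau^2/L$ and $B=2\tau/L$. For $0<x\le1$ it gives
\[
\mathbb P\big(h_\varpi(z')>x\tau\big)\le2e^{-x^2L/4}.
\]
If $\varpi$ is a coordinate vector, then $\tau^2\le C_0h_\infty(z)^2$. If $\varpi=\pi$, then $\tau^2\le2C_0h_\pi(z)^2$. This proves the first two estimates.

For the third, let $Z=\sigma_kB_k/q_k$. By \eqref{eq:Bk} and Lemma \ref{lem:sigma}, $\|Z\|\le4\kappa\sqrt{\alpha_k/\nu_k}\le12\kappa h_\infty(z)$. Likewise,
\[
\mathbb EZ^*Z\preceq16\kappa\sum_k\alpha_k\Pi_{D_{s(k)}}\preceq128\kappa\,h_\infty(z)^2\sum_s\Pi_{D_s}\preceq1152\,\kappa\,h_\infty(z)^2\,\mathrm{Id}.
\]
The same bound holds for $\mathbb EZZ^*$. Now apply the matrix form of \eqref{eq:bern}, with $D\le3n$.
\end{proof}

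\subsection{Construction of the approximate dual certificate}
\begin{proof}[Proof of Lemma \ref{lem:cert}]
Extend the draws to an infinite independent sequence. With a large absolute constant $A$, set
\[
\ell_0=\big\lceil\log_2\sqrt{2|\Sc|}\,\big\rceil,\qquad\ell_*=\lceil\log_4(28n)\rceil,\qquad L_\ell=A(1+\Lg/\ell^2).
\]
We run stages $\ell=1,\dots,\ell_*$. At stage $\ell$, form $Y$ and $z'$ by \eqref{eq:Y}, with $z=z_{\ell-1}$, $L=L_\ell$ and the next unused draws. Accept the batch if
\[
\|Y\|\le2^{-\ell-1}\qquad\text{and}\qquad h(z')\le\tfrac18h(z_{\ell-1}),
\]
where $h=h_\infty$ for $\ell\le\ell_0$ and $h=h_\pi$ for $\ell>\ell_0$. Otherwise discard the batch and repeat. On acceptance, put $Y_\ell=Y$ and $z_\ell=z'$.

\emph{The certificate.} For $\ell\le\ell_0$ we have $h_\infty(z_\ell)\le2\cdot8^{-\ell}$. For $\ell>\ell_0$, \eqref{eq:pi} gives $h_\infty(z_\ell)\le2\cdot2^{\ell_0}8^{-\ell}$. In both cases,
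\begin{equation}\label{eq:decay}
h_\infty(z_\ell)\le2\cdot4^{-\ell}.
\end{equation}
Let $W=\sum_{\ell=1}^{\ell_*}(M(z_{\ell-1})+Y_\ell)$. Since $\PT Y_\ell=-M(z_\ell)$, we have $UV^*-\PT W=M(z_{\ell_*})$. By \eqref{eq:frob} and \eqref{eq:decay}, its Frobenius norm is at most $1/(4\sqrt{6n})$. Also $\|\PN W\|\le\sum_\ell\|Y_\ell\|\le1/2$. Finally, $\ip{E_k,W}=0$ unless $k\in\Gamma_0$ or $k$ occurs in an accepted batch. It remains to show that the construction ends within $m$ draws.

\emph{The probability of a rejection.} Condition on the past at stage $\ell$. By \eqref{eq:decay} and Lemma \ref{lem:batch} with $x=2^{\ell-4}$, the first test fails with probability at most $3n\exp(-c_02^{\ell-8}L_\ell)$. Since $2^\ell/\ell^2\ge8/9$, we have $2^\ell L_\ell\ge L_\ell+\frac49A\Lg$. The last term absorbs the factor $3n$ when $A$ is large.

The second test fails with probability at most $2|\Sc|e^{-c_0L_\ell}$ for $\ell\le\ell_0$, and at most $2e^{-c_0L_\ell}$ afterwards. We have $\ell_0^2\log(2|\Sc|)\le C(1+\log\Lg)^3\le C\Lg$. So $\log(2|\Sc|)\le CL_\ell/A$ for $\ell\le\ell_0$, which absorbs the factor $2|\Sc|$.

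Put $c_1=c_0/512$. For large $A$, each batch at stage $\ell$ is thus rejected with conditional probability at most $e^{-c_1L_\ell}$, and $e^{-c_1L_\ell/2}\le1/2$.

\emph{The total cost.} Let $T_\ell$ be the number of batches used at stage $\ell$. Conditionally on the earlier stages,
\[
\mathbb E\,e^{c_1L_\ell T_\ell/2}\le\sum_{u\ge1}e^{c_1L_\ell u/2}e^{-c_1L_\ell(u-1)}\le2e^{c_1L_\ell/2}\le e^{c_1L_\ell}.
\]
Multiply over the stages and apply Markov's inequality. With probability at least $1-\epsilon/3$,
\[
\sum_\ell L_\ell T_\ell\le2\sum_\ell L_\ell+\frac2{c_1}\log\frac3\epsilon\le C\Lg .
\]
The number of draws used is at most $2\kappa\sum_\ell L_\ell T_\ell$, which is at most $m$ when the constant in Theorem \ref{thm:gen} is large enough.
\end{proof}

\section{Appendix C: Proof of Theorem \ref{thm:low}}
\subsection{One logarithm is needed}
This is the Dirac comb argument of \cite{CRT}. Take $\mu_0=\sin(\pi dx)$, so that $R=db$ and $c_sR=nd/b$. Use the nodes $(u/d,v/b)$ with $0\le u<d$ and $0\le v<b$. Their Gram matrix has eigenvalues at least $d\lfloor b/d\rfloor/b\ge1/2$, so $\rho\le2$.

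The Fourier coefficients of the two images are supported on the odd multiples of $(d/2,0)$. The number $u$ of these points in $\Gamma$ is positive and at most $\min\{3N/d,\,n/4\}$. If $m\le n/2$, the sample misses all of them with probability
\[
\prod_{l<u}\Big(1-\frac m{n-l}\Big)\ge e^{-3mu/n}\ge e^{-18m/(c_sR)} .
\]
On that event the two images give the same data. Hence $2\epsilon\ge e^{-18m/(c_sR)}$, which proves (a).

\subsection{A fixed image that defeats uniform sampling}
Let $\phi$ be the periodic indicator function of an interval of irrational length less than one. Then $\hat\phi[u]\ne0$ for all $u$. For $\tau>0$, put $f_\tau(x,y)=\phi(x+y)+\tau\phi(x-y)$. Its edges are four closed geodesics of the torus, and it has degree $(4,4)$.

Write $\T(\hat f_\tau)=X=X_1+\tau X_2$. The columns of $X_1$ lie in $(1,1)\otimes\mathbb C^{\Lambda_2}$, and those of $X_2$ lie in $(1,-1)\otimes\mathbb C^{\Lambda_2}$. Therefore
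\[
Z:=X^*X=X_1^*X_1+\tau^2X_2^*X_2 .
\]
The kernel of $Z$ does not depend on $\tau$. So the polar factor $S_\tau=UV^*$ of $X$ is real analytic in $\tau>0$.

For the corner $k=(N,-N)$ we have $E_k=ae^*$, where $e=e_{(K,-K)}$ and $a=2^{-1/2}(1,-1)\otimes e_{(K',-K')}$. Column $j$ of $X_1$ is supported on the rows with $i_2-i_1=j_1-j_2$. Only $j=(K,-K)$ has $j_1-j_2=2K$, so this column is orthogonal to all the others. It is nonzero in row $(1-K,1+K)$. Hence $X_1^*X_1e=\sigma^2e$ for some $\sigma>0$. In particular $e\perp\ker Z$, and so $E_k\in T$.

From $(Z^{1/2}+\sigma)(Z^{1/2}-\sigma)e=\tau^2X_2^*X_2e$ we obtain $Z^{1/2}e=\sigma e+O(\tau^2)$ as $\tau\to0$. Since $X=S_\tau Z^{1/2}$,
\[
\sigma\,a^*S_\tau e=a^*Xe+O(\tau^2)=\sqrt2\,\tau N\hat\phi[N]+O(\tau^2).
\]
Thus $a^*S_\tau e$ is not identically zero, and it vanishes for at most countably many $\tau$. Choose $\tau$ outside these sets for all pairs $(K,K')$.

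The directional derivative of the nuclear norm at $X$ along $H$ is $\operatorname{Re}\ip{UV^*,H}+\|\PN H\|_*$ \cite{Watson}. It is negative for $H=-(a^*S_\tau e)E_k$. So changing the corner coefficient lowers the objective, which proves (b).

The failure does not depend on the edges crossing. For a given grid, the strict decrease persists for the image $(1+f_\tau)1_{\{|\mu_0|^2>\delta\}}$ when $\delta$ is small. That image has degree $(8,8)$, and its edge set is nonsingular for almost every $\delta$.

\subsection{Every dyadic depth must be sampled}
For a sequence $\phi$, let $\mathsf H\phi=(\phi(u+u'))_{u,u'\ge0}$ be its $(2K'+1)\times b$ Hankel matrix. For an integer $y$ with $N/2\le|y|\le N$, put $g_\phi[k]=\phi(k_1+N)1_{k_2=y}$. Then $\T(g_\phi)$ is the Kronecker product of two stacked blocks with a partial permutation matrix, whose rank $r_y\ge1$ depends only on $y$. One block is $y\mathsf H\phi$. The other is $D\,\mathsf H\phi+\mathsf H\phi\,D'$, with diagonal matrices satisfying $\|D\|+\|D'\|\le N$. Hence
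\begin{equation}\label{eq:compare}
\tfrac12Nr_y\|\mathsf H\phi\|_*\le\|\T(g_\phi)\|_*\le2Nr_y\|\mathsf H\phi\|_* .
\end{equation}

Let $v=d/2$ and $A=300$. Choose a residue $\varrho$ modulo $v$ and a length $L=Av(2A^2)^p\le b$, with $p\ge0$ an integer. Set
\[
\phi(u)=e^{-u/L}\,1_{u\equiv\varrho\ (\mathrm{mod}\ v)} .
\]
The filter with generating polynomial $(1-e^{-v/L}z_1^v)^2$ annihilates $g_\phi$. The leading $L\times L$ submatrix of $\mathsf H\phi$ consists of $v$ disjoint all-ones blocks of size $L/v$, scaled on each side by a diagonal matrix with entries in $[e^{-1},1]$. So $\|\mathsf H\phi\|_*\ge e^{-2}L$.

We now construct a competitor. Let $\psi_M(u)$ be $1$ for $|u|\le M$, $0$ for $|u|\ge2M$, and linear in between. Put $\phi'=\phi\,(\psi_{L/A}+1-\psi_{AL})$. Then $\phi'=\phi$ outside the set
\[
S=\{u:\ L/A<u<2AL,\ u\equiv\varrho\ (\mathrm{mod}\ v)\}.
\]
Suppose $\psi$ is the Fourier transform of a measure. Multiplying the entries of a matrix by $\psi(u+u')$ then increases the nuclear norm by at most a factor equal to the total variation of that measure. This factor is at most $3$ for $\psi_M$, which is twice one triangle function minus another. It is at most $4$ for $1-\psi_M$, and $1$ for the indicator of a residue class.

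The matrix $(e^{-(u+u')/L})$ has rank one. The term $\mathsf H(\phi\psi_{L/A})$ involves only its entries with $u,u'<2L/A$, and that block has nuclear norm at most $3L/A$. The term $\mathsf H(\phi(1-\psi_{AL}))$ involves only its entries with $\max\{u,u'\}>AL/2$. These form two rank-one blocks, each of nuclear norm at most $2Le^{-A/2}$. Therefore
\[
\|\mathsf H\phi'\|_*\le9L/A+16Le^{-A/2}<\tfrac14e^{-2}L .
\]
By \eqref{eq:compare}, $\|\T(g_{\phi'})\|_*<\|\T(g_\phi)\|_*$. So $g_\phi$ is not recovered if $\Omega$ misses $(S-N)\times\{y\}$.

These sets are disjoint as $y$, $\varrho$ and $p$ vary. Their number $\mathcal N$ is at least $c\,dN\log(b/d)$, and at least two. One of them has probability at most $1/\mathcal N$ under the sampling distribution. It is missed with probability at least $e^{-2m/\mathcal N}$. Hence $m\ge\frac12\mathcal N\log(1/\epsilon)$, which proves (c).

\end{document}
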